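\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bCx}{\bC^{\times}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\Mt}{\widetilde{\scM}}
\newcommand{\Tt}{\widetilde{\bT}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ord}{\operatorname{ord}}

\title[Crepant resolutions from dimer models]
{On local coordinates for crepant resolutions
associated with dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A bipartite graph on a real two-torus leads to algebraic varieties in two ways.
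Its perfect matchings span a lattice polygon $\Delta$,
and the cone over $\Delta$ defines an affine toric threefold $X$.
Its dual graph is a quiver with relations,
whose stable representations of dimension vector $(1, \dots, 1)$
form a moduli scheme $\scM_\theta$.
Ishii and Ueda \cite[Theorem 6.4]{IU} proved that
$\scM_\theta$ is a crepant resolution of $X$
when the graph is a non-degenerate dimer model and $\theta$ is generic.
Later accounts such as \cite{Bocklandt, BCQ} refer to their proof,
and we know of no other in this generality.
Under a stronger consistency hypothesis,
Mozgovoy \cite[Theorem 4.5]{Mozgovoy} obtains the result
from Van den Bergh's theory of non-commutative crepant resolutions \cite{VdB}.
The purpose of this note is to give a short elementary proof,
which needs only the existence of one perfect matching
(see Theorem \ref{th:main}).

The proof rests on one formula.
Near any stable representation,
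every solution of the relations factors uniquely as
$$
 x = g \cdot t_1^{D_1} \cdots t_k^{D_k},
$$
where $g$ lies in an algebraic torus,
$t_1, \dots, t_k$ are free parameters,
and $D_1, \dots, D_k$ are perfect matchings.
Smoothness, irreducibility, the morphism to $X$ and its crepancy
are all read off from it.
The charts of \cite{IU} are built only at torus-fixed points,
by lifting to the universal cover and solving the relations in three configurations.
An R-charge and two limiting arguments then show that they cover $\scM_\theta$,
local three-forms are glued,
and $X$ is identified by constructing a stability parameter for each perfect matching.
These steps are not needed here.
We quote only King's construction of $\scM_\theta$
and textbook facts on toric varieties.

Several ingredients come from earlier work.
The graph of vanishing arrows, the use of an Euler characteristic to restrict its shape,
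and the computation in Lemma \ref{lm:solve}
appear for fixed points in \cite[\S 4]{IU},
which in turn builds on Nakamura \cite{Nakamura}.
Our description of the torus also follows \cite{IU}.
Solving the relations by products over perfect matchings
is familiar from the physics literature; see Franco and Vegh \cite{FV}.
For consistent models, and with smoothness already known,
Mozgovoy \cite{Mozgovoy} showed that the vanishing arrows
form a union of at most three perfect matchings.
What we add is to use the equality of the numbers of black and white nodes, twice.
In Lemma \ref{lm:shape} it excludes the unwanted configurations
before any equation is solved,
and in Lemma \ref{lm:extend} it produces the factor $g$,
which allows us to work at an arbitrary point.

\section{Dimer models and their representations}

A {\em dimer model} $G = (B, W, E)$ is a finite bipartite graph
embedded in an oriented real two-torus $T$
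whose faces are open disks.
Here $B$ and $W$ are the sets of black and white {\em nodes},
and $E$ is the set of edges.
Such a graph is connected.
The dual quiver $Q$ has the set $V$ of faces as its set of vertices,
and one arrow across each edge, directed so as to have the white end on its right.
We use the same letter for an edge and its arrow.
The quiver is the one-skeleton of a cell decomposition of $T$
with one two-cell for each node,
bounded by the oriented cycle of arrows around that node.
Cochains are taken with respect to this decomposition.

A set $D \subset E$ is a {\em perfect matching}
if each node lies on exactly one of its edges,
and $G$ is {\em non-degenerate} if the perfect matchings cover $E$.
{\em We assume throughout only that $G$ has a perfect matching $D_0$.}
In particular,
\begin{equation} \label{eq:balance}
 |B| = |W|.
\end{equation}
For a perfect matching $D$,
the difference $1_{D_0} - 1_D$ of indicator functions is a one-cocycle.
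Its class $h(D) \in H^1(T, \bZ)$ is the {\em height change} of $D$.
The convex hull $\Delta$ of the height changes
is the Newton polygon of the characteristic polynomial $\sum_D z^{h(D)}$.

The relations of the quiver equate, for each arrow,
the two paths which complete it to a cycle around a node.
Thus the scheme $\Mt \subset \bC^E$
of representations of dimension vector $(1, \dots, 1)$
is defined by one equation
\begin{equation} \label{eq:relation}
 \prod_{f \ni v, \ f \ne e} x_f = \prod_{f \ni v', \ f \ne e} x_f
\end{equation}
for each edge $e$, where $v$ and $v'$ are the ends of $e$.
We call it the {\em relation at $e$}.
To keep track of the scheme structure,
we consider solutions $x \in \Mt(R)$
with values in any commutative $\bC$-algebra $R$.
For a node $v$, put $m_v(x) = \prod_{e \ni v} x_e$.
We note three properties of these equations.
\begin{itemize}
 \item
The coordinatewise product of two solutions is a solution.
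 \item
Multiplying \eqref{eq:relation} by $x_e$ gives $m_v(x) = m_{v'}(x)$.
Hence for a solution $x$, all the $m_v(x)$ have a common value $m(x)$.
Conversely, an element of $(R^\times)^E$ for which all the $m_v$ agree is a solution.
 \item
For a perfect matching $D$ and $t \in R$,
let $t^D \in R^E$ be equal to $t$ on $D$ and to $1$ elsewhere.
This is a solution with $m(t^D) = t$,
since both sides of \eqref{eq:relation} are $1$ if $e \in D$ and $t$ otherwise.
\end{itemize}

\section{The moduli space and its torus}

The invertible solutions form an open subscheme $\Tt \subset \Mt$,
which is a closed subgroup of $(\bCx)^E$
and hence reduced.
The kernel of $m : \Tt \to \bCx$ is the group of $\bCx$-valued one-cocycles,
and $t \mapsto t^{D_0}$ is a section of $m$.
Let $\scG \cong (\bCx)^V / \bCx$ be the subgroup of coboundaries;
its orbits in $\Mt$ are the isomorphism classes of representations.
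Then $x \mapsto ([m(x)^{D_0} x^{-1}], m(x))$ gives an isomorphism
$$
 \bT := \Tt / \scG \cong H^1(T, \bCx) \times \bCx.
$$
So $\bT$ is a three-dimensional algebraic torus,
and $\Tt$, being connected, is an algebraic torus as well.
The lattice of one-parameter subgroups of $\bT$ is $H^1(T, \bZ) \times \bZ$,
and $t \mapsto [t^D]$ is its element
$$
 n_D = (h(D), 1).
$$
In other words, $\chi(t^D) = t^{\langle \chi, n_D \rangle}$
for every character $\chi$ of $\bT$.
The vectors $n_D$ generate the cone $\sigma = \Cone(\Delta \times \{1\})$.
Let $\sigma^\circ$ be the semigroup of characters $\chi$
with $\langle \chi, n_D \rangle \ge 0$ for all $D$, and put
$$
 X = \Spec \bC[\sigma^\circ].
$$
This is a normal affine toric variety with dense torus $\bT$.

A {\em stability parameter} is a function $\theta : V \to \bZ$ with $\theta(V) = 0$,
where $\theta(S)$ denotes the sum of its values on $S \subset V$.
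A point $\psi \in \Mt(\bC)$ is {\em stable} (resp.\ {\em semistable})
if $\theta(S) > 0$ (resp.\ $\theta(S) \ge 0$)
for every non-empty $S \subsetneq V$
such that $\psi$ vanishes on all arrows leaving $S$.
The parameter is {\em generic} if all semistable points are stable.
By King \cite{King},
the stable points form an open subscheme $\Mt_\theta \subset \Mt$
with a quasi-projective geometric quotient
$q : \Mt_\theta \to \scM_\theta$ by $\scG$,
and for generic $\theta$ the natural morphism
$$
 p : \scM_\theta \to \overline{\scM_0} := \Spec \bC[\Mt]^{\scG}
$$
is projective.

Since $Q$ is connected and each arrow lies on an oriented cycle,
some arrow leaves every non-empty $S \subsetneq V$.
Hence $\Tt \subset \Mt_\theta$,
so that $\bT$ is an open subscheme of $\scM_\theta$
and acts on it by multiplication.
Since $\theta(S)$ and $\theta(V \setminus S)$ cannot both be positive,
\begin{equation} \label{eq:connected}
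 \text{the non-zero arrows of a stable point connect all of $V$,}
\end{equation}
if directions are ignored.
These arrows therefore contain a spanning tree.
The open subscheme of $\Mt_\theta$ where the arrows of a spanning tree are invertible
is the product of $\scG$ and the subscheme where they are equal to $1$.
Thus $q$ is a Zariski locally trivial $\scG$-bundle.

\section{Coordinates around stable representations}

Fix a stable point $\psi \in \Mt(\bC)$ outside $\Tt$, and regard
$$
 Z = \{ e \in E \mid \psi_e = 0 \} \ne \emptyset
$$
as a subgraph of $G$.

\begin{lmm} \label{lm:shape}
The graph $Z$ contains every node.
One of its components, $\Theta$, is the union of $k \le 3$ paths $P_1, \dots, P_k$
from a black node $b$ to a white node $w$ which meet only at their ends.
Every other component is a single edge.
\end{lmm}

\begin{proof}
Write $\deg v$ for the number of edges of $Z$ at $v$.
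As $m(\psi) = 0$, we have $\deg v \ge 1$ for all nodes $v$.
For $e \in Z$, the side of \eqref{eq:relation} belonging to an end $v$ of $e$
is non-zero at $\psi$ exactly when $\deg v = 1$.
So a component of $Z$ with a node of degree one is a single edge.
If all components are single edges, let $\Theta$ be one of them.
Otherwise let $\Theta$ be the union of the components which are not single edges.
Its nodes have degree at least two,
and by \eqref{eq:balance} it has the same number $n$ of nodes of each color.

The map $H_1(\Theta, \bZ/2) \to H_1(T, \bZ/2)$ is injective.
Indeed, a non-zero element of the kernel would be the boundary
of a non-empty set $S \subsetneq V$ of faces,
and $\psi$ would vanish on all arrows between $S$ and $V \setminus S$,
contrary to \eqref{eq:connected}.
Hence the first Betti number $\beta$ of $\Theta$ is at most two.
Moreover, any two circuits in $\Theta$ meet,
because distinct non-zero classes in $H_1(T, \bZ/2)$ have intersection number one.
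Each component of $\Theta$ contains a circuit, so $\Theta$ is connected.
If $l$ is its number of edges, then
$$
 \sum_{v \in B \cap \Theta} (\deg v - 2)
 = \sum_{v \in W \cap \Theta} (\deg v - 2)
 = l - 2n = \beta - 1 \le 1.
$$
If the sums are zero, then $\Theta$ is a circuit,
and any black node and white node on it cut it into two paths.
If they are one, then $\Theta$ has a black node $b$ and a white node $w$ of degree three,
and its other nodes have degree two.
It then consists either of three paths from $b$ to $w$,
or of two disjoint circuits joined by a path,
and the latter has been excluded.
\end{proof}

Let $I$ be the set of edges of $Z$ outside $\Theta$.
Each path $P_i$ has odd length.
Number its edges $1, 2, 3, \dots$ starting from $b$,
and call the first one $e_i$.
Then
$$
 D_i = I \cup \{ \text{odd edges of $P_i$} \}
   \cup \bigcup_{j \ne i} \{ \text{even edges of $P_j$} \}
$$
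is a perfect matching contained in $Z$,
and $e_j \in D_i$ if and only if $j = i$.
Let $U \subset \Mt$ be the open subscheme
where $x_e$ is invertible for all $e \notin Z$.
It contains $\psi$ and $\Tt$.
Its points are stable, since they vanish only on arrows on which $\psi$ vanishes.
Put
$$
 K = \{ g \in \Tt \mid g_{e_1} = \dots = g_{e_k} = 1 \}.
$$

\begin{lmm} \label{lm:extend}
For every $x \in U(R)$,
there is a unique $g \in K(R)$ which agrees with $x$ outside $Z$.
\end{lmm}

\begin{proof}
Let $u_v \in R^\times$ be the product of the $x_e$
over the edges $e \notin Z$ at $v$.
The values of $g$ are prescribed outside $Z$ and on $e_1, \dots, e_k$,
and they give $m_b(g) = u_b$.
We have to choose units on the remaining edges
so that $m_v(g) = u_b$ for all other nodes $v$.

As we walk along $P_i$ from $b$,
the equation at each inner node determines $g$ on the next edge.
For $e \in I$ with ends $v$ and $v'$,
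the relation at $e$ says that $u_v = u_{v'}$,
so the equations at $v$ and $v'$ have the same solution $g_e = u_b / u_v$.
Now $g$ is determined, and only the equation at $w$ is left.
Since every edge has one end of each color,
$$
 u_b^{|B|} = \prod_{v \in B} m_v(g) = \prod_{v \in W} m_v(g)
  = u_b^{|W| - 1} m_w(g),
$$
and this last equation follows from \eqref{eq:balance}.
\end{proof}

\begin{lmm} \label{lm:solve}
If $x \in \Mt(R)$ is equal to $1$ outside $Z$,
then $x = t_1^{D_1} \cdots t_k^{D_k}$ with $t_i = x_{e_i}$.
\end{lmm}

\begin{proof}
Let $f_1 = e_i, f_2, \dots, f_r$ be the edges of $P_i$.
If $r > 1$, the relation at $f_1$ reads $x_{f_2} = \prod_{j \ne i} t_j$,
and the relation at $f_s$ for $1 < s < r$ reads $x_{f_{s+1}} = x_{f_{s-1}}$.
So $x$ is $t_i$ on the odd edges of $P_i$
and $\prod_{j \ne i} t_j$ on the even ones.
For $e \in I$ we have $x_e = m(x) = m_b(x) = t_1 \cdots t_k$.
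These are the values of $t_1^{D_1} \cdots t_k^{D_k}$.
\end{proof}

\begin{prp} \label{pr:chart}
The morphism
$$
 K \times \bC^k \to U, \qquad
 (g, t_1, \dots, t_k) \mapsto g \cdot t_1^{D_1} \cdots t_k^{D_k}
$$
is an isomorphism of schemes.
It identifies the group $K \times (\bCx)^k$ with $\Tt$,
and $K$ is an algebraic torus.
\end{prp}

\begin{proof}
Let $x \in U(R)$.
In any preimage of $x$ we have $t_i = x_{e_i}$,
and $g$ is the element given by Lemma \ref{lm:extend}.
Lemma \ref{lm:solve}, applied to $g^{-1} x$, shows that this is indeed a preimage.
So the morphism is bijective on $R$-points for all $R$.
The solution $x$ is invertible exactly when all the $t_i$ are.
Finally, $K$ is a direct factor of the torus $\Tt$.
\end{proof}

\section{The resolution of the toric singularity}

By a {\em boundary divisor} of a normal toric variety with dense torus $\bT$
we mean a prime divisor disjoint from $\bT$.
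We use two standard facts \cite[\S\S 3.3 and 4.3]{Fulton}.
The boundary divisors correspond to the rays of the fan,
and the order of a character along such a divisor
is its pairing with the primitive generator of the ray.
For a basis $z_1, z_2, z_3$ of characters, the form
$$
 \Omega = \frac{dz_1}{z_1} \wedge \frac{dz_2}{z_2} \wedge \frac{dz_3}{z_3}
$$
has a simple pole along each boundary divisor, and no other zeros or poles.

\begin{prp} \label{pr:toric}
For any $\theta$,
the scheme $\scM_\theta$ is a smooth toric threefold with dense torus $\bT$.
For each boundary divisor $Y \subset \scM_\theta$,
there is a perfect matching $D$ such that
$\ord_Y \chi = \langle \chi, n_D \rangle$
for all characters $\chi$ of $\bT$.
\end{prp}

\begin{proof}
By Proposition \ref{pr:chart},
every point of $\Mt_\theta$ has a smooth open neighborhood in which $\Tt$ is dense.
Since $q$ is a locally trivial $\scG$-bundle,
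$\scM_\theta$ is smooth and $\bT$ is dense in it.
For the same reason, orders along $Y$ can be computed along $q^{-1}(Y)$.
In the chart $U$ around a point of $q^{-1}(Y)$,
this prime divisor is disjoint from $\Tt$,
so it is $\{ t_i = 0 \}$ for some $i$.
The pull-back of $\chi$ to the chart is
$$
 \chi(g) \, t_1^{\langle \chi, n_{D_1} \rangle} \cdots
   t_k^{\langle \chi, n_{D_k} \rangle},
$$
and we can take $D = D_i$.
\end{proof}

\begin{prp} \label{pr:crepant}
The identity of $\bT$ extends to a crepant birational morphism
$\pi : \scM_\theta \to X$,
and both varieties have trivial canonical divisor.
If $\theta$ is generic, then $\pi$ is projective.
\end{prp}

\begin{proof}
By Proposition \ref{pr:toric},
a character in $\sigma^\circ$ has no poles on the smooth variety $\scM_\theta$,
and so is regular there.
This defines $\pi$.

The character $m$ satisfies $\langle m, n_D \rangle = 1$ for all $D$.
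Hence it has a simple zero along every boundary divisor of $\scM_\theta$.
The same is true on $X$,
since the primitive generators of the rays of $\sigma$ are among the $n_D$.
Thus the rational form $m \Omega$ has divisor zero on both varieties.
With this choice of form,
$K_X = 0$ and $K_{\scM_\theta} = 0 = \pi^* K_X$.

The monomials in the $x_e$ are eigenvectors for $\scG$,
so $\bC[\Mt]^{\scG}$ is spanned by the invariant ones.
An invariant monomial restricts to a character of $\bT$,
which belongs to $\sigma^\circ$
because its value at each $t^D$ is a non-negative power of $t$.
Restriction to $\bT$ therefore maps $\bC[\Mt]^{\scG}$ into $\bC[\sigma^\circ]$.
The resulting morphism $\rho : X \to \overline{\scM_0}$
satisfies $\rho \circ \pi = p$ on $\bT$, and hence on $\scM_\theta$.
If $\theta$ is generic, then $p$ is projective,
and since $\rho$ is separated, so is $\pi$.
\end{proof}

Propositions \ref{pr:toric} and \ref{pr:crepant} together
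give the theorem of Ishii and Ueda:

\begin{thm} \label{th:main}
Suppose that a dimer model has a perfect matching,
as is the case when it is non-degenerate.
If $\theta$ is generic, then $\scM_\theta$ is smooth and irreducible, and
$$
 \pi : \scM_\theta \to \Spec \bC[(\Cone(\Delta \times \{1\}))^\circ]
$$
is a projective crepant resolution.
\end{thm}

\begin{rem}
Let $\theta$ be generic.
Over the smooth locus of $X$, crepancy makes the Jacobian of $\pi$ invertible,
so the proper birational morphism $\pi$ is an isomorphism there.
Also, $\rho$ is proper because $p$ is proper and $\pi$ is surjective.
Being affine, it is finite,
and it restricts to the open immersion
$\bT \subset \scM_0 \subset \overline{\scM_0}$.
Hence $X$ is the normalization of the closure of $\bT$ in $\overline{\scM_0}$.
This recovers \cite[Proposition 6.3]{IU}
and shows that $\pi$ is the morphism considered there.
\end{rem}

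As an illustration, take the conifold model,
with two nodes, four edges and two square faces.
The equations \eqref{eq:relation} are trivial, so that $\Mt = \bC^4$.
For $\theta \ne 0$, stability asks that one of the two pairs of parallel arrows,
selected by the sign of $\theta$, does not vanish identically.
The graph $Z = \Theta$ consists of $k \le 3$ paths of length one,
each of which is a perfect matching,
and Proposition \ref{pr:chart} becomes $U = (\bCx)^{4-k} \times \bC^k$.
The quotients of the two charts with $k = 3$ are the standard affine charts
of the total space of $\scO_{\bP^1}(-1)^{\oplus 2}$,
and $\pi$ contracts the zero section.

\end{document}
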